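\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\D}{\mathbf{D}}
\newcommand{\kan}{\mathbf{N}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sExt}{\mathcal{E}\mathit{xt}}
\newcommand{\sHom}{\mathcal{H}\mathit{om}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
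\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lotimes}{\otimes^{\mathrm L}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}

\title[Derived categories of reduced curves]{The Nakayama functor and the reconstruction \\ of reduced curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
It is proved that reduced projective curves over an algebraically closed field are isomorphic whenever their bounded derived categories of coherent sheaves are equivalent. The curves may be reducible, and nothing is assumed about their singularities or the positivity of their dualising sheaves. A reduced curve with planar singularities, for instance a nodal curve, is determined by its derived category even among all proper schemes. The main tool is a partition of a proper scheme that can be read off from the Nakayama functor on its perfect complexes.
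\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the extent to which a singular curve can be recovered from its derived category. Bondal and Orlov~\cite{BO} proved that a smooth projective variety whose canonical bundle is ample or anti-ample is determined by its bounded derived category of coherent sheaves. Combined with the work of Mukai~\cite{Mukai}, which takes care of genus one, this shows that derived equivalent smooth projective curves over an algebraically closed field are isomorphic.

The theorem of Bondal and Orlov was extended to the Gorenstein setting by Ballard~\cite{Ballard} and by C.~and F.~Sancho de Salas~\cite{SdS}. Ito and Olander~\cite{IO} weakened the positivity hypothesis; for a Gorenstein curve their condition is that the dualising sheaf has nonzero degree on each component. L\'opez Mart\'in~\cite{LM} treated reduced Gorenstein curves of genus one with trivial dualising sheaf, and Spence~\cite{Spence} settled the case of integral curves. This leaves the question whether \emph{every} reduced projective curve is determined by its derived category. As far as we know it has been open even for nodal curves, the first case being a curve of high genus in which a node has been replaced by a projective line.

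The components that cause the difficulty deserve a name. We work over an algebraically closed field $k$, and a \emph{curve} is a projective $k$-scheme of pure dimension one.

\begin{definition}
An irreducible component $C$ of a reduced curve $X$ is \emph{neutral} if
\begin{enumerate}
\item $X$ is Gorenstein at each point of $C$, and
\item the dualising sheaf $\omega_X$ has degree zero on $C$.
\end{enumerate}
\end{definition}

A point of a curve is \emph{planar} if its embedding dimension is at most two. Equivalences of categories are understood to be exact and $k$-linear.

\begin{theorem}
\label{ithm:main}
Let $X$ be a reduced curve and $Y$ a proper $k$-scheme such that $\D^{\mathrm b}(\coh X)$ and $\D^{\mathrm b}(\coh Y)$ are equivalent. Then $Y$ is a Cohen-Macaulay curve. It is isomorphic to $X$ under either of the following conditions:
\begin{enumerate}[\quad\rm(1)]
\item $Y$ is reduced;
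\item each point of $X$ that lies on a neutral component is planar.
\end{enumerate}
\end{theorem}

This answers the question, in any characteristic. Condition (2) holds for nodal curves, for reduced curves on smooth surfaces, and for reduced curves without neutral components, however singular these may be. The conclusion $X\cong Y$ can fail when both conditions are dropped; see Example~\ref{ex:flop}.

Here is an outline of the proof, which is completed in Section~\ref{se:reconstruction}. The usual approach is to show that an equivalence preserves skyscraper sheaves. Along a neutral component there is no reason for it to do so, and at a point that is not Gorenstein there is no Serre functor with which to test it. What is available on any proper scheme is the Nakayama functor
\[
\kan_X=\omega_X^\bullet\lotimes_X-\colon \Perf X\lra \D^{\mathrm b}(\coh X)\,,
\]
and it commutes with equivalences; see Section~\ref{se:nakayama}. In Section~\ref{se:cells} we use the perfect complexes on which $\kan_X$ acts as the suspension to partition $X$ into connected closed subsets, called cells. The Gorenstein cells are detected by these complexes, and the others by orthogonality to them. An equivalence induces a bijection on cells that respects supports.

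Suppose $X$ is a connected reduced curve that has a component that is not neutral. Then the cells are the fibres of a morphism $X\to X'$ contracting the neutral components, and the derived category determines $X'$ as well as the number of lines in each fibre. The geometric input, from Section~\ref{se:neutral}, is that these data determine $X$: a neutral component can be put back in only one way, whatever the singularity to which it was contracted. The same uniqueness statement handles curves all of whose components are neutral.

Several of the ingredients are borrowed. Ballard~\cite{Ballard} used duality between perfect and coherent complexes in place of a Serre functor. That Serre invariant objects are supported where the canonical class is trivial is a theme in the work of Bondal and Orlov~\cite{BO} and of Kawamata~\cite{Kawamata}. Recovering functions from the centres of quotient categories is an idea of Gabriel~\cite{Gabriel}, adapted to derived categories by Rouquier~\cite{Rouquier}. The insertion of a line at a node goes back to Knudsen~\cite{Knudsen}. Components of degree zero on Gorenstein curves were studied by Catanese~\cite{Catanese}, and the singularities that arise from them in genus one are those classified by Smyth~\cite{Smyth}. We prove what we need about such components from scratch.

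\section{The Nakayama functor}
\label{se:nakayama}

In this section and the next $X$ and $Y$ are arbitrary proper $k$-schemes. By a \emph{point} we mean a closed point, and $k(x)$ denotes the skyscraper sheaf at a point $x$. We write $\D(X)$ for $\D^{\mathrm b}(\coh X)$, with suspension $\Sigma$, and $\D_T(X)$ for its subcategory of complexes supported on a closed subset $T$. Set
\[
\Hom^*(E,F)=\bigoplus_{i\in\bbZ}\Hom_{\D(X)}(E,\Sigma^iF)\,.
\]
Morphism spaces in $\D(X)$ are finite dimensional, so each object is a finite direct sum of indecomposable ones. An indecomposable object has connected support, and $\Hom^*(E,F)=0$ when $E$ and $F$ have disjoint supports.

\subsection*{Supports}
We begin with two standard observations; the second is from \cite{BO}.

\begin{lemma}
\label{lem:support}
Let $L$ be a coherent sheaf whose support is a point $x$. A complex $E$ in $\D(X)$ satisfies $\Hom^*(E,L)\ne0$ if and only if $x\in\supp E$.
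\end{lemma}

\begin{proof}
One has $\Hom^*(E,L)=\Ext^*_{\mcO_{X,x}}(E_x,L)$. Suppose $E_x\neq0$, and let $t$ be the largest integer with $H^t(E_x)\ne0$. Then $\Hom(E,\Sigma^{-t}L)=\Hom(H^t(E_x),L)$. This is nonzero, since $k(x)$ is a quotient of $H^t(E_x)$ and a submodule of $L$.
\end{proof}

\begin{lemma}
\label{lem:skyscraper}
Let $E\in\D(X)$ have finite support. If $\End(E)=k$ and $\Hom(E,\Sigma^iE)=0$ for $i<0$, then $E$ is a shift of a skyscraper sheaf.
\end{lemma}

\begin{proof}
As $E$ is indecomposable, its support is one point $x$. Let $a$ and $b$ be the least and the greatest degree in which $E$ has cohomology. There is a nonzero map $H^b(E)\to H^a(E)$ that factors through $k(x)$. It induces a morphism $E\to\Sigma^{a-b}E$ that is nonzero in cohomology. Hence $a=b$ and this morphism is invertible, so that $H^b(E)\cong k(x)$.
\end{proof}

\subsection*{Perfect complexes}
Let $\omega_X^\bullet$ be the dualising complex of $X$ over $k$. For a perfect complex $P$ set $\kan_XP=\omega_X^\bullet\lotimes_XP$; this is an object of $\D(X)$. Grothendieck duality~\cite{Hartshorne} gives isomorphisms
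\begin{equation}
\label{eq:duality}
\Hom_k(\Hom(P,E),k)\cong\Hom(E,\kan_XP)\,,
\end{equation}
natural in $E\in\D(X)$.

\begin{lemma}
\label{lem:commute}
An equivalence $\Phi\colon\D(X)\to\D(Y)$ restricts to an equivalence on perfect complexes, and $\Phi(\kan_XP)\cong\kan_Y(\Phi P)$ for each perfect complex $P$.
\end{lemma}

\begin{proof}
A complex $P$ is perfect if and only if for each $E\in\D(X)$ one has $\Hom(P,\Sigma^iE)=0$ for $i\gg0$; for the converse take $E$ to be a skyscraper sheaf. This gives the first assertion. By \eqref{eq:duality} the two objects in the second one represent the same functor on $\D(Y)$.
\end{proof}

\subsection*{Invariant complexes}
We call a perfect complex $P$ \emph{invariant} if $\kan_XP\cong\Sigma P$. Let $G(X)$ be the open subset of $X$ on which $\omega_X^\bullet$ is locally isomorphic to $\Sigma\mcO_X$, and let $B(X)$ be its complement. A point lies in $G(X)$ precisely when its local ring is Gorenstein of dimension one. The sheaf $\omega_X=H^{-1}(\omega_X^\bullet)$ is invertible on $G(X)$.

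\begin{lemma}
\label{lem:invariant}
The following statements hold.
\begin{enumerate}[\quad\rm(1)]
\item The support of an invariant complex is contained in $G(X)$.
\item Each point $x\in G(X)$ is the support of an indecomposable coherent sheaf $L_x$ that is an invariant complex.
\item Let $C$ be an irreducible curve in the support of an invariant complex. Then $C$ is an irreducible component of $X$, and $\omega_X$ has degree zero on $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix an invariant complex $P$ and a point $x$ in its support. For $E$ in $\D(X)$ consider the Laurent series
\[
b_E(t)=\sum_i\dim_kH^{-i}(k(x)\lotimes_XE)\,t^i\,.
\]
The K\"unneth formula gives $b_{\omega_X^\bullet}\cdot b_P=t\cdot b_P$, and $b_P\ne0$ by Nakayama's lemma. Thus $b_{\omega_X^\bullet}=t$. This says that the minimal free resolution of the stalk of $\omega_X^\bullet$ at $x$ is $\Sigma\mcO_{X,x}$.

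(2) Take $L_x=\mcO_{X,x}/(f)$, for a non-zerodivisor $f$ in the maximal ideal.

(3) The first assertion holds by (1), since $G(X)$ is open and of pure dimension one. Let $g\colon\widetilde C\to X$ be the normalisation of $C$ and $P$ the invariant complex in question. Some cohomology sheaf $H$ of the derived pullback of $P$ along $g$ has positive rank, and $H\otimes g^*\omega_X\cong H$. Comparing degrees yields $\deg g^*\omega_X=0$.
\end{proof}

\section{Cells}
\label{se:cells}

Let $Z(X)$ be the union of the irreducible curves that are contained in the support of some invariant complex. By Lemma~\ref{lem:invariant} it is a closed subset of $X$ contained in $G(X)$.

\begin{definition}
The \emph{cells} of $X$ are the connected components of $B(X)$, the connected components of $Z(X)$, and the points of $G(X)\setminus Z(X)$.
\end{definition}

Thus cells are closed and connected, and each point of $X$ is in exactly one of them. The aim of this section is to show that they are visible in $\D(X)$.

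\subsection*{Linkage}
On any class of indecomposable objects, \emph{linkage} is the equivalence relation generated by the condition $\Hom^*(E,F)\ne0$.

\begin{lemma}
\label{lem:blocks}
Let $T\subseteq X$ be closed. Two indecomposable objects of $\D_T(X)$ are linked in $\D_T(X)$ if and only if they are supported on the same connected component of $T$.
\end{lemma}

\begin{proof}
Objects supported on different components admit no nonzero morphisms. By Lemma~\ref{lem:support}, an indecomposable object is linked to $k(x)$ for each point $x$ in its support. It remains to apply this to the structure sheaf of a connected component of $T$, with its reduced structure; that sheaf is indecomposable.
\end{proof}

\begin{proposition}
\label{prp:cells}
An equivalence $\Phi\colon\D(X)\to\D(Y)$ induces a bijection $\varphi$ from the cells of $X$ to the cells of $Y$ such that, for each cell $T$ of $X$:
\begin{enumerate}[\quad\rm(1)]
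\item $T\subseteq G(X)$ if and only if $\varphi T\subseteq G(Y)$;
\item for $E\in\D(X)$, the support of $E$ meets $T$ if and only if that of $\Phi E$ meets $\varphi T$.
\end{enumerate}
In particular, $\Phi$ restricts to an equivalence $\D_T(X)\to\D_{\varphi T}(Y)$.
\end{proposition}

\begin{proof}
Let $\mcS$ be the class of indecomposable direct summands of invariant complexes. It contains the sheaves $L_x$ from Lemma~\ref{lem:invariant}. The support of an object in $\mcS$ is a point of $G(X)$ or a connected union of curves in $Z(X)$, so it lies in a single cell.

We claim that the objects of $\mcS$ supported on a given cell $T\subseteq G(X)$ form one linkage class. Indeed, each $P\in\mcS$ is linked to $L_x$ for all $x\in\supp P$, by Lemma~\ref{lem:support}. This settles the case where $T$ is a point. Otherwise each irreducible component of $T$ is in the support of an object of $\mcS$, and the claim follows from the connectedness of $T$.

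Lemmas~\ref{lem:support} and \ref{lem:invariant} also give
\[
\D_{B(X)}(X)=\{E\in\D(X)\mid\Hom^*(E,P)=0\text{ for all }P\in\mcS\}\,.
\]
By Lemma~\ref{lem:blocks}, the linkage classes of indecomposable objects in this category correspond to the cells contained in $B(X)$.

We have thus attached to each cell $T$ a linkage class $\mcT_T$ of objects supported on $T$. For each point $x\in T$ this class contains a sheaf with support $x$, namely $L_x$ or $k(x)$. So Lemma~\ref{lem:support} shows that
\[
\supp E\text{ meets }T\quad\iff\quad\Hom^*(E,F)\ne0\text{ for some }F\in\mcT_T\,.
\]
By Lemma~\ref{lem:commute} the functor $\Phi$ identifies $\mcS$ with its counterpart on $Y$. Hence it matches up the classes $\mcT_T$ with those on $Y$, and this defines $\varphi$ with the stated properties. For the last assertion note that $E$ is in $\D_T(X)$ precisely when its support meets no cell other than $T$.
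\end{proof}

\subsection*{Grothendieck groups}
By d\'evissage the Grothendieck group of $\D_T(X)$ is $G_0(T)$, that of the category of coherent sheaves on the reduced scheme $T$.

\begin{lemma}
\label{lem:G0}
Let $T\subseteq X$ be closed and connected. One has $G_0(T)\cong\bbZ$ if and only if $T$ is a point. If $T$ is a union of $r$ irreducible rational curves, then $G_0(T)\cong\bbZ^{r+1}$.
\end{lemma}

\begin{proof}
Suppose $T$ has positive dimension and $r$ irreducible components. The Euler characteristic and the lengths at the generic points define a surjection $G_0(T)\to\bbZ^{r+1}$. When the components are rational curves, any two points on the same component have the same class in $G_0(T)$, because this is so on $\bbP^1$. Since $T$ is connected, $G_0(T)$ is then generated by the class of a point and the classes of the components. Hence the surjection is bijective.
\end{proof}

\begin{corollary}
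\label{cor:points}
In the situation of Proposition~\ref{prp:cells}, if the cell $T$ is a point $x$, then $\varphi T$ is a point $y$. Moreover $\Phi k(x)$ is a shift of $k(y)$, and $\widehat\mcO_{X,x}\cong\widehat\mcO_{Y,y}$.
\end{corollary}

\begin{proof}
The first assertion is by Lemma~\ref{lem:G0} and the second is by Lemma~\ref{lem:skyscraper}. A shift of $\Phi$ thus identifies the closure of $k(x)$ under extensions with that of $k(y)$. These are the categories of modules of finite length over $\mcO_{X,x}$ and $\mcO_{Y,y}$, and their centres are the completions of these rings.
\end{proof}

\section{Neutral components}
\label{se:neutral}

This section is about the geometry of reduced curves. We describe how neutral components are created and removed, and then determine the cells.

\subsection*{Inserting a line}
Let $(R,\fm)$ be the local ring of a reduced curve $W$ at a singular point $p$. Colon ideals are formed in the total ring of fractions. As $\fm$ is not invertible, $(R:\fm)$ equals the ring $R^+=(\fm:\fm)$. Since $(R:\fm)/R\cong\Ext^1_R(k,R)$, one gets
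\begin{equation}
\label{eq:bass}
R\text{ is Gorenstein}\quad\iff\quad\length(R^+/R)=1\,;
\end{equation}
see Bass~\cite{Bass}. Assume that this holds. Let $W^+\to W$ be the finite birational morphism that is an isomorphism away from $p$ and replaces $R$ by $R^+$. The fibre $S=\Spec(R^+/\fm)$ over $p$ has length two, so it admits a closed embedding into $\bbP^1$. Gluing along $S$ yields a reduced curve
\[
W(p)=W^+\sqcup_S\bbP^1
\]
and a morphism $W(p)\to W$ that contracts $\bbP^1$ to $p$ and is an isomorphism elsewhere. We call it the \emph{insertion of a line} at $p$. The group $\mathrm{PGL}_2(k)$ acts transitively on the closed embeddings $S\to\bbP^1$, so $W(p)$ is unique up to isomorphism over $W$.

\begin{lemma}
\label{lem:node}
If $p$ is a node, then $W^+$ is the normalisation of $W$ at $p$, and the line is attached to it by two nodes. Otherwise the line contains exactly one singular point of $W(p)$, and that point is not a node.
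\end{lemma}

\begin{proof}
The singular points of $W(p)$ on the line are the points of $S$. The first assertion is clear. Conversely, suppose $S$ is reduced. Then $\fm$ is the Jacobson radical of $R^+$, so each local ring $(Q,\mathfrak n)$ of $R^+$ at a maximal ideal satisfies $(\mathfrak n:\mathfrak n)=Q$. Therefore $Q$ is regular, and $R=k+\fm$ is a node.

Thus when $p$ is not a node $S$ is supported at a single point. At that point the subcurves $W^+$ and $\bbP^1$ meet in a scheme of length two, whereas the branches of a node meet in a reduced point.
\end{proof}

An \emph{expansion} of $W$ is a composition $\pi\colon X\to W$ of finitely many insertions of lines. For a point $p\in W$ let $r_\pi(p)$ be the number of irreducible curves in $\pi^{-1}(p)$. The next result is the reason reduced curves have no flops among themselves.

\begin{proposition}
\label{prp:unique}
Let $\pi\colon X\to W$ and $\rho\colon Y\to W$ be expansions of a reduced curve. If $r_\pi(p)=r_\rho(p)$ for each point $p$, then $X$ and $Y$ are isomorphic over $W$.
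\end{proposition}

\begin{proof}
Both morphisms are isomorphisms outside a finite subset of $W$, so isomorphisms over neighbourhoods of its points glue. We may thus assume that all insertions take place over one point $p$.

Suppose $p$ is not a node. It follows from Lemma~\ref{lem:node}, by induction, that after any number of insertions there is exactly one singular point over $p$, and that it is not a node. The next insertion can only be made at that point. So the expansion is determined by the number of insertions.

Suppose $p$ is a node. By the same lemma, $j$ insertions produce the curve obtained from $W^+$ by joining the two points over $p$ by a nodal chain of $j$ lines, regardless of the nodes at which they are made. This curve is unique up to isomorphism over $W$, for $\mathrm{PGL}_2(k)$ is doubly transitive on $\bbP^1$.
\end{proof}

\subsection*{Contracting a line}
Every neutral component arises from an insertion, unless it is the whole curve.

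\begin{proposition}
\label{prp:contract}
Let $X$ be a connected reduced curve and $C\ne X$ a neutral component. There is a connected reduced curve $W$, a singular Gorenstein point $p\in W$, and an isomorphism $X\cong W(p)$ under which $C$ is the inserted line. The morphism $\beta\colon X\to W$ has the following properties.
\begin{enumerate}[\quad\rm(1)]
\item $\beta_*\mcO_X=\mcO_W$.
\item A component $C'\ne C$ of $X$ is neutral if and only if $\beta(C')$ is neutral.
\item A coherent sheaf that is invertible near $C$, and of degree zero on $C$, is trivial on $\beta^{-1}(U)$ for some neighbourhood $U$ of $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X^+$ be the union of the other components and $S$ the scheme-theoretic intersection of $C$ and $X^+$. As $X$ is reduced, the ideals of $C$ and $X^+$ are annihilators of each other and meet in zero. Thus $X=X^+\sqcup_SC$. Moreover, the ideal of $X^+$ maps isomorphically onto the ideal $I$ of $S$ in $C$, and the ideal of $C$ maps isomorphically onto the ideal $J$ of $S$ in $X^+$. Since $\omega_X$ is invertible near $C$, duality for closed embeddings yields
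\begin{equation}
\label{eq:adjunction}
\omega_C\cong I\otimes\omega_X|_C\qquad\text{and}\qquad\omega_{X^+}\cong J\otimes\omega_X|_{X^+}\,.
\end{equation}
Take Euler characteristics in the first isomorphism. As $C$ is neutral one gets
\[
-\chi(\mcO_C)=\chi(\mcO_C)-\length S\,.
\]
Now $S$ is nonempty, because $X$ is connected, and $\chi(\mcO_C)\le1$, because $C$ is integral. Therefore $C\cong\bbP^1$ and $S$ has length two.

Let $\nu\colon X^+\to W$ be the finite morphism that pinches $S$ to a point $p$; see \cite[Th\'eor\`eme~5.4]{Ferrand}. The functions on $W$ are those on $X^+$ that are constant on $S$. The map $\nu$ extends to a morphism $\beta\colon X\to W$ contracting $C$, and (1) is clear. Set
\[
R=\mcO_{W,p}\qquad\text{and}\qquad R'=(\nu_*\mcO_{X^+})_p\,.
\]
The maximal ideal of $R$ is $\fm=JR'$, and $R'/R$ has length one. In particular $R$ is not normal, so $p$ is singular. The second isomorphism in \eqref{eq:adjunction} shows that $J$ is locally isomorphic to $\omega_{X^+}$ near $S$. Hence $\sHom(J,J)=\mcO_{X^+}$, that is to say, $(\fm:\fm)=R'$. So $R$ is Gorenstein, by \eqref{eq:bass}, and $X^+=W^+$ and $X\cong W(p)$.

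(2) The conductor $(R:R')$ equals $\fm$, so duality for $\nu$ gives $\omega_{X^+}\cong J\otimes\nu^*\omega_W$. Compare this with \eqref{eq:adjunction} and apply $\sHom(J,-)$ to obtain
\[
\nu^*\omega_W\cong\omega_X|_{X^+}\,.
\]
The curve $X$ is Gorenstein along $C'$ if and only if $W$ is Gorenstein along $\beta(C')$. When this holds the degrees agree, since $C'\to\beta(C')$ is birational.

(3) Let $L$ be such a sheaf and choose a nowhere vanishing section of $L|_C$. For an affine neighbourhood $U$ of $p$, its restriction to $S$ lifts to a section of $L$ on $\nu^{-1}(U)$. After shrinking $U$ the lift generates $L$ there. The two sections glue to a trivialisation of $L$ on $\beta^{-1}(U)$.
\end{proof}

\subsection*{The cells of a reduced curve}
When $X$ is a reduced curve $B(X)$ is the finite set of its points that are not Gorenstein.

\begin{corollary}
\label{cor:model}
Let $X$ be a connected reduced curve. Then $Z(X)$ is the union of its neutral components, and one of the following holds.
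\begin{enumerate}[\quad\rm(1)]
\item Some component is not neutral. There is then an expansion $\pi\colon X\to X'$, with $\pi_*\mcO_X=\mcO_{X'}$, whose fibres over points are the cells of $X$.
\item All components are neutral, so $X$ is the only cell. Then $X$ is an expansion of an integral Gorenstein curve $X_0$ of arithmetic genus one, and $\Pic X$ and $\Pic X_0$ have isomorphic torsion subgroups.
\end{enumerate}
\end{corollary}

\begin{proof}
The curves in $Z(X)$ are neutral by Lemma~\ref{lem:invariant}. Let $C$ be a neutral component. If $C=X$, then $X$ has arithmetic genus one, so $\omega_X$ is a line bundle of degree zero with a nonzero section. Thus $\mcO_X$ is invariant. If $C\ne X$, take $\beta$ as in Proposition~\ref{prp:contract}. Choose a neighbourhood $U$ of $p$ such that $\omega_X$ is trivial on $\beta^{-1}(U)$, and small enough to carry a function $f$ whose only zero is $p$. The Koszul complex of $\beta^*f$, extended by zero, is an invariant complex with support $C$. In either case $C\subseteq Z(X)$.

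Now apply Proposition~\ref{prp:contract} repeatedly; by its part (2) each step removes one neutral component and creates none. In the first case we end with a curve $X'$ that has no neutral components. The morphism $\pi$ has connected fibres and contracts precisely the components of $Z(X)$, so its fibres are the cells.

In the second case we end with an irreducible curve $X_0$ that is neutral, and hence of arithmetic genus one. At each step $\beta^*$ is injective on Picard groups, by part (1) of the proposition. By part (3) its image contains the line bundles of degree zero on the contracted line, and in particular those of finite order.
\end{proof}

\section{Reconstruction}
\label{se:reconstruction}

We are now in a position to prove Theorem~\ref{ithm:main}. First we record what it says for some familiar classes of curves.

\begin{corollary}
Let $X$ be a reduced curve that has only planar singularities, or that has no neutral components. Any proper $k$-scheme $Y$ with $\D(Y)$ equivalent to $\D(X)$ is isomorphic to $X$. This applies in particular when $X$ is nodal. \qed
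\end{corollary}

The proof of the theorem requires three more steps, dealing with the structure sheaf, with curves of genus one, and with nilpotent elements.

\subsection*{Functions}
In the statement below, supports are viewed as sets of points.

\begin{lemma}
\label{lem:functions}
Let $\pi\colon X\to X'$ and $\rho\colon Y\to Y'$ be morphisms of reduced curves with $\pi_*\mcO_X=\mcO_{X'}$ and $\rho_*\mcO_Y=\mcO_{Y'}$. Let $\Phi\colon\D(X)\to\D(Y)$ be an equivalence and $\varphi$ a bijection from the points of $X'$ to those of $Y'$. Assume that
\begin{enumerate}[\quad\rm(a)]
\item $\rho(\supp\Phi E)=\varphi(\pi(\supp E))$ for each $E\in\D(X)$;
\item for all but finitely many $p\in X'$, the fibres over $p$ and $\varphi(p)$ are points $x$ and $y$, and $\Phi k(x)$ is a shift of $k(y)$.
\end{enumerate}
Then $\varphi$ is induced by an isomorphism $X'\to Y'$.
\end{lemma}

\begin{proof}
The closed subsets of $X'$ are the sets $\pi(\supp E)$, and likewise for $Y'$. So $\varphi$ is a homeomorphism, by (a). Let $U\subseteq X'$ be open and set $V=\varphi(U)$. For a closed subset $T$ of $X$, restriction identifies the Verdier quotient $\D(X)/\D_T(X)$ with $\D^{\mathrm b}(\coh(X\setminus T))$; see \cite[Theorem~3.2]{Miyachi}. Using (a) again, $\Phi$ induces an equivalence
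\[
\Phi_U\colon\D^{\mathrm b}(\coh\pi^{-1}U)\lra\D^{\mathrm b}(\coh\rho^{-1}V)\,.
\]

Fix $f\in\mcO_{X'}(U)$. Multiplication by $f$ is an endomorphism of the identity functor of the category on the left. It corresponds under $\Phi_U$ to an endomorphism $\eta$ of the identity functor on the right. On the structure sheaf $\eta$ is multiplication by an element $g$ of $\Gamma(\rho^{-1}V,\mcO_Y)=\mcO_{Y'}(V)$. Take $p\in U$ as in (b). On each shift of $k(x)$ the function $f$ acts as the scalar $f(p)$, so $\eta$ acts on $k(y)$ by this scalar. Naturality of $\eta$ with respect to the surjection $\mcO\to k(y)$ yields
\[
g(\varphi(p))=f(p)\qquad\text{for all but finitely many }p\in U\,.
\]
As $Y'$ is a reduced curve, this property determines $g$. It follows that $f\mapsto g$ is a homomorphism of $k$-algebras and is compatible with restriction to smaller open sets. Its inverse is obtained from $\Phi^{-1}$ in the same way. Thus $\varphi$ underlies an isomorphism of ringed spaces between the spaces of closed points, and hence an isomorphism of schemes.
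\end{proof}

\subsection*{Genus one}
The following description of the Grothendieck group is well known.

\begin{lemma}
\label{lem:K0}
For a connected reduced curve $X$ one has $K_0(\Perf X)\cong\bbZ\oplus\Pic X$.
\end{lemma}

\begin{proof}
Each line bundle has the form $\mcO(D)$ for a divisor $D=\sum n_xx$ supported on the smooth locus, and $[\mcO(D)]-[\mcO]=\sum n_x[k(x)]$. Hence
\[
\bbZ\oplus\Pic X\lra K_0(\Perf X)\quad\text{where}\quad(r,L)\mapsto r[\mcO]+[L]-[\mcO]
\]
is a homomorphism. The rank and the determinant provide a left inverse. Let $V$ be a vector bundle of rank $r$. For $n\gg0$ there are $r$ sections of $V(n)$ that form a basis at each singular point and at some point of each component. They define an injection $\mcO(-n)^r\to V$ whose cokernel has finite length and is supported on the smooth locus. So $[V]$ is in the image, and such classes generate $K_0(\Perf X)$.
\end{proof}

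Curves of the following type are the subject of \cite{LM}. The results of Section~\ref{se:neutral} allow for a short treatment.

\begin{proposition}
\label{prp:genus-one}
Let $X$ and $Y$ be connected reduced curves all of whose components are neutral. If $\Phi\colon\D(X)\to\D(Y)$ is an equivalence, then $X\cong Y$.
\end{proposition}

\begin{proof}
A curve is smooth precisely when each object in its derived category is perfect. So $X$ and $Y$ are both smooth or both singular, by Lemma~\ref{lem:commute}.

Suppose they are singular. By Corollary~\ref{cor:model} they are expansions of integral curves $X_0$ and $Y_0$ of arithmetic genus one. These are singular, so each is the nodal or the cuspidal cubic, with Picard group $\bbZ\oplus k^\times$ or $\bbZ\oplus k$, respectively. Fix a prime $\ell$ that is invertible in $k$. By Corollary~\ref{cor:model} and Lemma~\ref{lem:K0}, the curve $X_0$ is nodal if and only if $K_0(\Perf X)$ has an element of order $\ell$. Therefore $X_0\cong Y_0$. All components of $X$ and $Y$ are rational, so their numbers agree by Lemma~\ref{lem:G0}. As $X_0$ has only one singular point, Proposition~\ref{prp:unique} yields $X\cong Y$.

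Suppose they are smooth, and so elliptic curves. We recall the classical argument. Fix a point $y_0\in Y$ and set $E=\Phi^{-1}k(y_0)$. Being indecomposable, $E$ is a shift of a sheaf. Tensoring with a line bundle of degree one, and Mukai's autoequivalence~\cite{Mukai}, act on the rank and degree by $(r,d)\mapsto(r,d+r)$ and $(r,d)\mapsto\pm(d,-r)$. By the Euclidean algorithm we can thus compose $\Phi$ with an autoequivalence so that $E$ has rank zero. Then $E$ is a shift of some $k(x_0)$, by Lemma~\ref{lem:skyscraper}. For $x\ne x_0$ the support of $\Phi k(x)$ avoids $y_0$, by Lemma~\ref{lem:support}, and so is finite. Hence $\Phi k(x)$ is a shift of a skyscraper sheaf. The same applies to $\Phi^{-1}$, so $\Phi$ induces a bijection on points, and this respects supports by Lemma~\ref{lem:support}. Now apply Lemma~\ref{lem:functions}, with $\pi$ and $\rho$ the identity maps.
\end{proof}

\subsection*{Nilpotent elements}
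We need the following result of Avramov and Buchweitz~\cite[5.12]{AB}, which builds on work of Huneke and Wiegand~\cite{HW}: If $M$ and $N$ are finitely generated modules over a local hypersurface ring $R$ and $\Ext_R^i(M,N)=0$ for $i\gg0$, then $M$ or $N$ has finite projective dimension. The statement carries over to $\D^{\mathrm b}(\operatorname{mod}R)$. Indeed, each object there is a shift of a module up to a perfect complex, and $R$ is Gorenstein, so perfect complexes do not affect $\Ext$ in high degrees.

\begin{proposition}
\label{prp:reduced}
Let $X$ be a reduced curve, $Y$ a proper scheme, and $\Phi\colon\D(X)\to\D(Y)$ an equivalence. Then $Y$ is a Cohen-Macaulay curve. If each point on a neutral component of $X$ is planar, then $Y$ is reduced.
\end{proposition}

\begin{proof}
Each point $y\in Y$ lies in $\varphi T$ for some cell $T$ of $X$. If $T$ is a point $x$, then $\widehat\mcO_{Y,y}\cong\widehat\mcO_{X,x}$ by Corollary~\ref{cor:points}. Otherwise $T\subseteq G(X)$, and so $y\in G(Y)$ by Proposition~\ref{prp:cells}. Either way $\mcO_{Y,y}$ is Cohen-Macaulay of dimension one. Since a proper scheme of dimension one is projective, this proves the first assertion.

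For the second one it suffices to show that $Y$ has only finitely many singular points, for a generically reduced Cohen-Macaulay scheme is reduced. The isomorphisms of completions show that only finitely many of them are in cells $\varphi T$ with $T$ a point. There remain the finitely many cells $\varphi T$ where $T$ is a union of neutral components.

Fix such a $T$, and let $s$ be the number of singular points of $X$ on $T$. Suppose $\varphi T$ contains $s+1$ singular points $y_0,\dots,y_s$ of $Y$. The complexes $\Phi^{-1}k(y_j)$ are supported on $T$ and are not perfect, so each has infinite projective dimension at a singular point on $T$. Thus two of them, say $E$ and $F$, have this property at the same point $x$. As $\mcO_{X,x}$ is a hypersurface ring, $\sExt^i(E,F)_x\ne0$ for infinitely many $i$. For $i\gg0$ the sheaf $\sExt^i(E,F)$ vanishes on the smooth locus, and so has finite support. Since $X$ has dimension one, the map
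\[
\Hom(E,\Sigma^iF)\lra H^0(X,\sExt^i(E,F))
\]
is surjective. We conclude that $\Hom^*(E,F)\ne0$. This is absurd, for $\Phi E$ and $\Phi F$ are skyscraper sheaves at distinct points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithm:main}]
Let $\Phi\colon\D(X)\to\D(Y)$ be an equivalence. Given Proposition~\ref{prp:reduced}, it remains to prove that $X\cong Y$ when $Y$ is a reduced curve. By Lemma~\ref{lem:blocks} the functor $\Phi$ matches the connected components of $X$ with those of $Y$, and restricts to equivalences between their derived categories. We may thus assume that $X$ and $Y$ are connected.

By Proposition~\ref{prp:cells} the two curves have the same number of cells. If that number is one, all their components are neutral, by Corollary~\ref{cor:model}, and Proposition~\ref{prp:genus-one} applies.

Otherwise Corollary~\ref{cor:model} provides expansions $\pi\colon X\to X'$ and $\rho\colon Y\to Y'$ whose fibres are the cells. The bijection $\varphi$ on cells is then a bijection between the points of $X'$ and $Y'$. It satisfies the hypotheses of Lemma~\ref{lem:functions}: (a) is Proposition~\ref{prp:cells}(2), and (b) holds by Corollary~\ref{cor:points}. So we can use $\varphi$ to identify $X'$ and $Y'$. For each point $p\in X'$, the fibres $\pi^{-1}(p)$ and $\rho^{-1}(p)$ are points or connected unions of rational curves, and
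\[
G_0(\pi^{-1}(p))\cong G_0(\rho^{-1}(p))
\]
by Proposition~\ref{prp:cells}. Hence $r_\pi(p)=r_\rho(p)$, by Lemma~\ref{lem:G0}, and Proposition~\ref{prp:unique} gives the desired isomorphism $X\cong Y$.
\end{proof}

We close by explaining why Theorem~\ref{ithm:main} needs a hypothesis such as (1) or (2). The example is a base change of the Atiyah flop, and is not used above.

\begin{example}
\label{ex:flop}
Let $D\subset\bbP^2$ be a reduced plane curve that has multiplicity at least three at $o=(0:0:1)$. Write its equation as $xu-yv$, with $u$ and $v$ in $(x,y)^2$. Let $\fm\subset\mcO_D$ be the ideal of $o$ and $\fm^*=(\mcO_D:\fm)$ its dual, and set
\[
X=\operatorname{Proj}\operatorname{Sym}(\fm^*)\qquad\text{and}\qquad Y=\operatorname{Proj}\operatorname{Sym}(\fm)\,.
\]
On $\bbP^2$ the sheaves $\fm$ and $\fm^*$ are presented by $2\times2$ matrices that are transposes of each other. So $X$ and $Y$ are zero schemes in $\bbP^1$-bundles over $\bbP^2$. With fibre coordinates $(s:t)$ their equations near $o$ are
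\[
X\colon\ ys+ut=0=xs+vt\qquad\text{and}\qquad Y\colon\ ys-xt=0=us-vt\,.
\]
Both map isomorphically to $D$ away from $o$, and have a line as fibre over $o$. They are thus local complete intersection curves. The linear terms in $x,y$ show that $X$ is reduced and that $Y$ is not.

Let $f$ be the projection to $D$ from either curve, and $M$ the corresponding sheaf $\fm^*$ or $\fm$. The Koszul resolution of the structure sheaf shows that $\mathrm Rf_*\mcO=\mcO_D$, that $\mathrm Rf_*\mcO(1)=M$, and that $\mathrm Rf_*\mcO(-1)$ is a sheaf of projective dimension one on $\bbP^2$. The last sheaf is therefore torsion-free on $D$, and multiplication embeds it in the dual of $M$. The two coincide, because both have Euler characteristic $2\chi(\mcO_D)-\chi(M)$. Consequently the direct images of the endomorphism algebras of $\mcO\oplus\mcO(1)$ on $X$ and of $\mcO\oplus\mcO(-1)$ on $Y$ are isomorphic to the same sheaf of orders
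\[
\Lambda=\begin{pmatrix}\mcO_D&\fm\\ \fm^*&\mcO_D\end{pmatrix}.
\]
These bundles are tilting relative to $D$. Van den Bergh's theorem~\cite[\S\S3.2--3.3]{VdB} then identifies both $\D(X)$ and $\D(Y)$ with $\D^{\mathrm b}(\coh\Lambda)$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AB} L.~L. Avramov and R.-O. Buchweitz, \emph{Support varieties and cohomology over complete intersections}, Invent. Math. \textbf{142} (2000), 285--318.

\bibitem{Ballard} M.~R. Ballard, \emph{Derived categories of sheaves on singular schemes with an application to reconstruction}, Adv. Math. \textbf{227} (2011), 895--919.

\bibitem{Bass} H. Bass, \emph{On the ubiquity of Gorenstein rings}, Math. Z. \textbf{82} (1963), 8--28.

\bibitem{BO} A. Bondal and D. Orlov, \emph{Reconstruction of a variety from the derived category and groups of autoequivalences}, Compositio Math. \textbf{125} (2001), 327--344.

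\bibitem{Catanese} F. Catanese, \emph{Pluricanonical Gorenstein curves}, in: Enumerative geometry and classical algebraic geometry (Nice, 1981), Progr. Math. 24, Birkh\"auser, 1982, 51--95.

\bibitem{Ferrand} D. Ferrand, \emph{Conducteur, descente et pincement}, Bull. Soc. Math. France \textbf{131} (2003), 553--585.

\bibitem{Gabriel} P. Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France \textbf{90} (1962), 323--448.

\bibitem{Hartshorne} R. Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. 20, Springer, 1966.

\bibitem{HW} C. Huneke and R. Wiegand, \emph{Tensor products of modules, rigidity and local cohomology}, Math. Scand. \textbf{81} (1997), 161--183.

\bibitem{IO} D. Ito and N. Olander, \emph{A derived category analogue of the Nakai--Moishezon criterion}, preprint, 2025.

\bibitem{Kawamata} Y. Kawamata, \emph{$D$-equivalence and $K$-equivalence}, J. Differential Geom. \textbf{61} (2002), 147--171.

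\bibitem{Knudsen} F.~F. Knudsen, \emph{The projectivity of the moduli space of stable curves, II}, Math. Scand. \textbf{52} (1983), 161--199.

\bibitem{LM} A.~C. L\'opez Mart\'in, \emph{Fourier--Mukai partners of singular genus one curves}, J. Geom. Phys. \textbf{83} (2014), 36--42.

\bibitem{Miyachi} J. Miyachi, \emph{Localization of triangulated categories and derived categories}, J. Algebra \textbf{141} (1991), 463--483.

\bibitem{Mukai} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981), 153--175.

\bibitem{Rouquier} R. Rouquier, \emph{Derived categories and algebraic geometry}, in: Triangulated categories, London Math. Soc. Lecture Note Ser. 375, Cambridge Univ. Press, 2010, 351--370.

\bibitem{SdS} C. Sancho de Salas and F. Sancho de Salas, \emph{Reconstructing schemes from the derived category}, Proc. Edinb. Math. Soc. \textbf{55} (2012), 781--796.

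\bibitem{Smyth} D.~I. Smyth, \emph{Modular compactifications of the space of pointed elliptic curves I}, Compos. Math. \textbf{147} (2011), 877--913.

\bibitem{Spence} D. Spence, \emph{Reconstruction of projective curves from the derived category}, Michigan Math. J.

\bibitem{VdB} M. Van den Bergh, \emph{Three-dimensional flops and noncommutative rings}, Duke Math. J. \textbf{122} (2004), 423--455.

\end{thebibliography}

\end{document}
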